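\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uCF}{\underline{CF}^*}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Whitehead torsion in Fukaya categories via the Liouville flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Kim proved that an isomorphism between closed exact Lagrangians in the Fukaya category of a Weinstein manifold with $c_1=0$ has trivial Whitehead torsion. We give a short direct proof. We push the Lagrangians towards the skeleton by the Liouville flow, and put the skeleton in general position with respect to itself. The mapping cone of the isomorphism then differs from a complex defined over $\Z$ by a triangular change of basis. No Lefschetz fibrations, exact triangles or generation results are used.
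\end{abstract}

\section{Introduction}

\subsection{Results}

The lens spaces $L(7,1)$ and $L(7,2)$ have the same homotopy type, but Reidemeister torsion tells them apart. The symplectic geometry of their cotangent bundles sees the difference: by a theorem of Abouzaid--Kragh \cite{AK}, a closed exact Lagrangian in $T^*N$ projects to $N$ by a simple homotopy equivalence. The central step there is that a Floer-theoretic equivalence with the zero section has no torsion.

Kim \cite{Kim} extended this step to Weinstein manifolds. Write $\uCF(P,Q)$ for the Floer complex of two Lagrangian branes in $X$ with coefficients in $\Z\pi_1(X)$, and $\F(X)$ for the Fukaya category of closed exact branes over $\Z$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Kim}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be a Weinstein manifold with $c_1(X)=0$, and let $\alpha\in CF^0(K,L)$ be an isomorphism between closed exact Lagrangian branes in $\F(X)$. Then $\alpha$ is a simple isomorphism: for every object $P$, the maps
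\[
\mu^2(\alpha,\cdot):\uCF(P,K)\to\uCF(P,L),\qquad \mu^2(\cdot,\alpha):\uCF(L,P)\to\uCF(K,P)
\]
have trivial Whitehead torsion.
\end{thm}

\begin{corollary}[Corollary \ref{cor:R}]\label{cor:intro}
In this situation, the cellular cochain complexes of $K$ and $L$ with coefficients in $\Z\pi_1(X)$ are simple homotopy equivalent. For every ring homomorphism $\Z\pi_1(X)\to\C$, their Reidemeister torsions agree when defined.
\end{corollary}

Together these statements give \cite[Theorem 1.5]{Kim}. Kim's proof, the only one known to us, is categorical. It deforms $X$ to the total space of a Lefschetz fibration by the theorem of Giroux--Pardon \cite{GP}, and extends the torsion to twisted complexes. It then shows that the Dehn twist exact triangle is simple, and deduces from a fourfold branched cover that the thimbles generate in a sense which keeps track of torsion.

The proof below needs none of this. Beyond the construction of Floer complexes and their products, it uses Sard's theorem, the Cauchy--Schwarz inequality and $K_1(\Z)=\{\pm1\}$. The only property of Weinstein manifolds that enters is that the skeleton is at most half-dimensional.

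\subsection{Whitehead torsion and the action filtration}

Let $d$ be the differential on the cone of $\mu^2(\alpha,\cdot)$. It counts curves $u$ with weights $g(u)\in\pi_1(X)$. Setting all weights equal to $1$ gives a differential $\bar d$ defined over $\Z$, which has a contraction $h$ because $\alpha$ is invertible. The map
\[
\Phi=1+(d-\bar d)h
\]
satisfies $d\Phi=\Phi\bar d$. If $d-\bar d$ raises the action by more than $h$ can lower it, then $\Phi$ is triangular, and the torsion vanishes.

To arrange this, choose a Hamiltonian $H$ with only countably many chords from the skeleton $S$ to itself, and use it to perturb the pairs $(P,K)$ and $(P,L)$. There is a constant $\hbar>0$ such that curves with boundary near $S$ and energy at most $\hbar$ have weight $1$, whichever Lagrangians they lie on. Now apply the negative Liouville flow to $P$, $K$ and $L$. They approach $S$ and their primitives tend to zero, so the action lost by $h$ tends to zero while $\hbar$ stays fixed. The same two estimates show that the torsion does not depend on the perturbation.

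The plan of shrinking the Lagrangians and then applying a fixed large perturbation is due to Kragh \cite{Kragh} and Abouzaid--Kragh \cite{AK}, who work in $T^*N$ and perturb by a Morse function on $N$. Theirs is the closest earlier argument. Our Lemma \ref{lem:energy} plays the role of \cite[Lemma A.1]{AK}, and is proved by the classical length--area method. Invariance statements like Proposition \ref{prop:cont} go back to Sullivan \cite{Sullivan} and appear in \cite{AK,Kim,PB}; we include a proof because it takes only a few more lines. The action estimates for products are standard in filtered Floer theory, as in Biran--Cornea--Shelukhin \cite{BCS} and Kislev--Shelukhin \cite{KS}. The principle that small equivalences are simple is familiar from controlled topology \cite{Ferry}. For cotangent bundles, Courte--Porcelli \cite{CP} give another approach through generating functions.

What we add is the use of a generic self-intersection of the skeleton, together with Lemma \ref{lem:algebra}. That lemma makes it unnecessary to identify the graded pieces of any filtration, which is why no generators of the category are needed.

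\subsection{Organization of the paper}

Section \ref{sec:torsion} contains the algebraic criterion, and Section \ref{sec:floer} fixes our conventions for Floer theory. Section \ref{sec:simple} proves the geometric lemmas and Theorem \ref{thm:intro}. Section \ref{sec:app} deduces Corollary \ref{cor:intro}.

\section{Whitehead torsion}\label{sec:torsion}

In this section $G$ is any group and $R=\Z G$.

\subsection{Based complexes}

A \emph{based complex} is a cochain complex of free $R$-modules with a finite homogeneous basis. A contractible based complex has a torsion $\tau\in Wh(G)=K_1(R)/\pm G$, which is unchanged if basis elements are multiplied by elements of $\pm G$. The torsion of a homotopy equivalence is that of its cone, and the equivalence is \emph{simple} if its torsion is zero. We use the following standard properties \cite{Milnor,Turaev}.
\begin{enumerate}
\item[(W1)] The torsion of an equivalence depends only on its homotopy class, and is additive under composition. The torsion of contractible complexes is additive in based short exact sequences.
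\item[(W2)] A change of basis by a triangular matrix with ones on the diagonal does not affect the torsion.
\item[(W3)] If $E$ is a contractible based complex over $\Z$, then $\tau(E\otimes R)=0$, because $K_1(\Z)=\{\pm1\}$.
\end{enumerate}

\subsection{A vanishing criterion}

Suppose that each basis element $x$ is assigned a real number $\A(x)$, its \emph{action}. Define the \emph{gain} of an $R$-linear map $f$ between such modules by
\[
\sigma(f)=\min\{\A(y)-\A(x)\mid y\text{ has nonzero coefficient in }f(x)\},\qquad \sigma(0)=+\infty .
\]
Then $\sigma(ff')\ge\sigma(f)+\sigma(f')$ and $\sigma(f+f')\ge\min(\sigma(f),\sigma(f'))$. Let $\bar f$ be the integer matrix obtained by applying the augmentation $R\to\Z$ to the entries of $f$. We also regard integer matrices as $R$-linear maps.

\begin{lemma}\label{lem:algebra}
Let $f:C\to D$ be a chain map of based complexes with actions, and let $\eps>0$. Assume that:
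\begin{enumerate}
\item over $\Z$, there are a chain map $f':(D,\bar d_D)\to(C,\bar d_C)$ and homotopies $k_C,k_D$ with
\[
1-f'\bar f=\bar d_Ck_C+k_C\bar d_C,\qquad 1-\bar ff'=\bar d_Dk_D+k_D\bar d_D,
\]
and each of $\bar f,f',k_C,k_D$ has gain at least $-\eps$;
\item each of $d_C-\bar d_C$, $d_D-\bar d_D$, $f-\bar f$ has gain greater than $3\eps$.
\end{enumerate}
Then $f$ is a simple homotopy equivalence.
\end{lemma}

\begin{proof}
On the cone $E=C[1]\oplus D$, consider
\[
d=\begin{pmatrix}-d_C&0\\ f&d_D\end{pmatrix},\qquad
h_0=\begin{pmatrix}-k_C&f'\\ 0&k_D\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\ k_D\bar f-\bar fk_C&0\end{pmatrix}.
\]
Multiplying out gives $\bar dh_0+h_0\bar d=1+N$. In particular $N$ commutes with $\bar d$. Since $N^2=0$, the integer matrix $h=h_0(1-N)$ satisfies $\bar dh+h\bar d=1$, and $\sigma(h)\ge-3\eps$. Put
\[
\Phi=dh+h\bar d=1+(d-\bar d)h .
\]
The first expression shows that $d\Phi=dh\bar d=\Phi\bar d$. The second, with hypothesis (2), shows that $\sigma(\Phi-1)>0$. If the basis is ordered by action, $\Phi$ is therefore triangular with ones on the diagonal. So $\Phi$ is a chain isomorphism $(E,\bar d)\to(E,d)$. Hence $(E,d)$ is contractible, and its torsion vanishes by (W2) and (W3).
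\end{proof}

\section{Fukaya categories}\label{sec:floer}

This section recalls standard material. We follow the construction of $\F(X)$ in \cite[Sections 8--12]{Seidel}, and suppress the usual degree-dependent signs.

\subsection{Floer cohomology for exact Lagrangians}

Let $(X^{2n},\omega=d\lambda)$ be the completion of a connected Liouville domain, with $c_1(X)=0$ and a fixed grading structure. A \emph{brane} is a closed exact Lagrangian $Q$ with a primitive $f_Q$ of $\lambda|_Q$, a grading and a Spin structure.

A \emph{Floer datum} $(H,J)$ consists of a compactly supported Hamiltonian $H_t$ and compatible almost complex structures $J_t$, $t\in[0,1]$, of contact type outside a compact set. For a regular datum, $CF^*(P,Q)$ is generated by the time-one chords $x$ of $X_H$ from $P$ to $Q$. Their actions are
\[
\A(x)=f_Q(x(1))-f_P(x(0))-\int x^*\lambda+\int_0^1H_t(x(t))\,dt .
\]

The operations count solutions of $(du-Y)^{0,1}=0$ on discs with boundary punctures. This equation is specified by a \emph{perturbation datum} $(\Theta,J)$. Here $\Theta$ is a one-form on the domain with values in functions on $X$, and $Y$ is its Hamiltonian vector field. On each strip-like end, the datum is $(H_t\,dt,J_t)$ for the relevant Floer datum. Regular data are dense.

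Let $W\subset X$ be a Liouville domain whose interior contains the Lagrangians and the supports of the Hamiltonian terms, and outside whose interior all $J$ are of contact type. Then all solutions lie in $W$ \cite[Lemma 7.2]{AS}. By Stokes' theorem \cite[Section 8g]{Seidel}, a solution with output $y$ and inputs $x_i$ satisfies
\begin{equation}\label{eq:energy}
0\le E(u)=\frac12\int|du-Y|^2\le \A(y)-\sum_i\A(x_i)+\kappa .
\end{equation}
Here $\kappa$ is the integral, over the domain, of the supremum over $X$ of the absolute value of the curvature of $\Theta$. For $\Theta=H_{s,t}\,dt$ on the strip, $\kappa=\iint\sup_X|\partial_sH|\,ds\,dt$. In particular $\kappa=0$ for the differential.

We view the domains of $\mu^2(a,x)$ and $\mu^3(b,a,x)$, for $x\in CF^*(P,K)$, as the strip $\R\times[0,1]$ with punctures on its upper edge. The lower edge maps to $P$, the input $x$ is at $s=+\infty$, and the output is at $s=-\infty$. For $\mu^2$ the puncture is at $(0,1)$. We need three facts from \cite[Sections 8--10]{Seidel}.

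\begin{enumerate}
\item[(F1)] Continuation maps between regular Floer data count strips with an $s$-dependent datum. Up to homotopy, they are independent of this datum and closed under composition, and a constant datum gives the identity. The homotopies count one-parameter families of such strips.
\item[(F2)] The product can be defined with any regular Floer data on its three ends. For a cocycle $\alpha$, the homotopy class of $\mu^2(\alpha,\cdot)$ depends only on $[\alpha]$. Continuation maps intertwine these maps up to homotopy, and preserve units in cohomology.
\item[(F3)] If $\alpha,\beta$ are cocycles of degree zero with $\mu^2(\beta,\alpha)=e_K+\mu^1(\gamma)$, then $\mu^2(\beta,\mu^2(\alpha,\cdot))$ is homotopic to the identity of $CF^*(P,K)$ through
\[
k=\pm\mu^3(\beta,\alpha,\cdot)\pm\mu^2(\gamma,\cdot)\pm\nu .
\]
Here the unit $e_K$ counts discs with one puncture, and $\nu$ is a homotopy from $\mu^2(e_K,\cdot)$ to the identity. It counts strips in the family obtained by gluing such a disc to the puncture and then deforming to the translation-invariant datum.
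\end{enumerate}

A cocycle $\alpha\in CF^0(K,L)$ is an \emph{isomorphism} if its class is invertible. By (F2), this notion is independent of the data.

\subsection{The complex $\uCF(P,Q)$}

Let $\tilde X\to X$ be the universal cover, $G=\pi_1(X)$ and $R=\Z G$. Choose a lift $\tilde x$ of each chord. A curve $u$ on a strip, possibly with boundary punctures, has a unique lift asymptotic to $\tilde x$ at $s=+\infty$. At $s=-\infty$ this lift is asymptotic to $g(u)\tilde y$, for some $g(u)\in G$.

Counting each curve with the weight $g(u)$ defines the based complex $\uCF(P,Q)$ over $R$, its continuation maps, and the maps $\mu^2(\alpha,\cdot)$ and $\mu^2(\cdot,\alpha)$; see \cite[Section 3.3]{AK} and \cite[Section 4.1]{Kim}. Weights are constant in families and multiply under gluing, so (F1)--(F3) hold over $R$. Applying the augmentation recovers the operations on $CF^*(P,Q)$. The choice of lifts does not affect any torsion.

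\section{Simple isomorphisms in the Fukaya category}\label{sec:simple}

In this section we verify the hypotheses of Lemma \ref{lem:algebra} twice, first for continuation maps and then for $\mu^2(\alpha,\cdot)$. Fix a complete Riemannian metric on $X$, and write $A^\delta$ for the closed $\delta$-neighborhood of a set $A$.

\subsection{General position}

\begin{defn}
A compact subset of $X$ is \emph{liftable} if $\tilde X\to X$ has a continuous section over it. For compact sets $A,B$ and a Hamiltonian $H$ with flow $\psi_t$, we write $I_H(A,B)=A\cap\psi_1^{-1}(B)$.
\end{defn}

Such a section extends to an open neighborhood, because its image is compact and at positive distance from the union of its nontrivial translates.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item Let $S$ be a compact set contained in a countable union of submanifolds $S_i$ of dimension at most $n$. Then there is a Hamiltonian $H$, vanishing for $t\ge\frac12$, such that $I_H(S,S)$ is liftable.
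\item Let $P,Q$ be closed Lagrangians, and let $H^0,H^1$ be Hamiltonians whose chords from $P$ to $Q$ are nondegenerate. Then they are joined by a path $H^r$, supported in a fixed compact set, such that $I_{H^r}(P,Q)$ is liftable for every $r\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose compactly supported functions $h_1,\dots,h_m$ whose Hamiltonian vector fields span $TX$ over a large compact set. Let $\chi_v$ be the time-one map of $\sum v_ih_i$. For $v$ in a small ball and $p$ in that compact set, $v\mapsto\chi_v(p)$ is a submersion.

(1) We may assume that the $S_i$ lie in the compact set. By Sard's theorem, there is a $v$ such that $\chi_v|_{S_i}$ is transverse to $S_j$ for all $i,j$. Then $S\cap\chi_v^{-1}(S)$ is compact and countable. Cover it by finitely many evenly covered balls whose boundary spheres miss it. These cut it into finitely many relatively open and closed pieces, each of which lifts. Reparametrize time so that $\chi_v$ is generated during $t<\frac12$.

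(2) Take the linear path from $H^0$ to $H^1$, and compose its time-one maps with $\chi_{r(1-r)v}$. The resulting maps $\psi^r$ are the time-one maps of a path $H^r$ with the same endpoints. By Sard's theorem we may choose $v$ so that $F(r,p)=\psi^r(p)$ is transverse to $Q$, as a map $[0,1]\times P\to X$. Then $Z=F^{-1}(Q)$ is a compact one-manifold, and the projection $Z\to P$ maps the slice of $Z$ at $r$ homeomorphically onto $I_{H^r}(P,Q)$.

No slice contains a circle component of $Z$. Otherwise there would be a smooth circle $c\subset\psi^r(P)\cap Q$. Let $b$ be the Hamiltonian generating $\partial_r\psi^r$. At a critical point of $b|_c$, the tangent line of $c$ is $\omega$-orthogonal to $X_b$, to $T\psi^r(P)$ and to $TQ$. These span $TX$ by transversality, which is a contradiction. So each slice lies in a finite disjoint union of arcs in $Z$, and on these arcs the projection to $P\subset X$ lifts to $\tilde X$.
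\end{proof}

\subsection{Curves of small energy}

Let
\[
\Sigma=(\R\times[0,1])\setminus\bigl((-1,1)\times(\tfrac12,1]\bigr)
\]
be the strip with a notch removed around the point $(0,1)$.

\begin{lemma}\label{lem:energy}
Let $A,B,W\subset X$ be compact, and let $(H,J)$ be a Floer datum, not necessarily regular, such that $I_H(A,B)$ is liftable. Fix a section $\varsigma$ of $\tilde X\to X$ over an open neighborhood $U$ of this set, and use it to lift all chords which start in $U$. Then the following holds for every sufficiently small $\hbar>0$.

Let $u$ be a solution with image in $W$, defined on the strip, possibly punctured at $(0,1)$. Suppose that:
\begin{enumerate}
\item[(i)] the lower edge maps to $A^\hbar$ and the upper edge maps to $B^\hbar$;
\item[(ii)] over $\Sigma\times W$, the vector field $Y$ and the almost complex structure in the equation for $u$ are within $\hbar$ of $X_H\,dt$ and $J$, in the $C^0$ norm.
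\end{enumerate}
If $E(u)\le\hbar$, then $g(u)=1$.
\end{lemma}

\begin{proof}
Let $B'=\psi_1^{-1}(B)$. By compactness there is $\delta>0$ such that the closed set $V=A^{5\delta}\cap (B')^{5\delta}$ lies in $U$. Define $w(s,t)=\psi_t^{-1}(u(s,t))$ on $\Sigma$, so that
\[
dw=D\psi_t^{-1}(du-X_H\,dt).
\]
For $j\in\Z$ let $\Sigma_j=\Sigma\cap([3j+1,3j+5]\times[0,1])$. By (ii), $\int_{\Sigma_j}|dw|^2\le c\,(E(u)+\hbar^2)$, where $c$ depends only on $H$, $J$, $W$ and the metric. So if $\hbar$ is small enough in terms of these and $\delta$, we have
\[
w(s,0)\in A^\delta,\qquad w(s,1)\in (B')^\delta,\qquad \int_{\Sigma_j}|dw|^2\le\delta^2\quad\text{for all }j .
\]
By Fubini's theorem, there are $s_j\in[3j+1,3j+2]$ and $t_j\in[0,\frac12]$ with
\[
\int_0^1|\partial_tw(s_j,t)|^2\,dt\le\delta^2,\qquad \int_{3j+1}^{3j+5}|\partial_sw(s,t_j)|^2\,ds\le2\delta^2 .
\]
Let $\Gamma\subset\Sigma$ be the union of all the vertical segments $\{s_j\}\times[0,1]$ and all the horizontal segments $[s_j,s_{j+1}]\times\{t_j\}$. It is connected.

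By the Cauchy--Schwarz inequality, $w$ maps each vertical segment to a path of length at most $\delta$. This path joins $A^\delta$ to $(B')^\delta$, so it lies within $2\delta$ of both $A$ and $B'$. Each horizontal segment starts on a vertical one, and is mapped to a path of length at most $\sqrt8\,\delta<3\delta$. Therefore $w(\Gamma)\subset V$.

Since $\Sigma$ is simply connected and $\Gamma$ is connected, $w$ has a lift $\tilde w$ which agrees with $\varsigma\circ w$ on all of $\Gamma$. On the lower edge $w=u$, and $\Gamma$ contains the points $(s_j,0)$. Letting $j\to\pm\infty$, we see that the input $x$ and the output $y$ start in $V\subset U$, and that $\tilde w(\cdot,0)$ runs from $\varsigma(y(0))$ to $\varsigma(x(0))$. Thus $g(u)=1$.
\end{proof}

The constant $\hbar$ does not depend on the Lagrangians carrying the boundary of $u$. This matters below, where their curvature is unbounded.

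\subsection{Independence of the data}

\begin{proposition}\label{prop:cont}
For branes $P,Q$, the continuation map on $\uCF(P,Q)$ between any two regular Floer data is a simple homotopy equivalence.
\end{proposition}

\begin{proof}
Join the two data by a path $(H^r,J^r)$ with $H^r$ as in Lemma \ref{lem:generic}(2). Fix a Liouville domain $W$ as in Section \ref{sec:floer} for the whole path, and make all perturbations inside $W$. We measure Hamiltonians in the $C^1$ norm and almost complex structures in the $C^0$ norm.

We claim that for each $r$ there is $\eps>0$ such that the continuation map between any two regular data $\eps$-close to $(H^r,J^r)$ is simple. This suffices. Indeed, finitely many of these neighborhoods cover the path, and their overlaps contain regular data. So by (F1) the given map is homotopic to a composite of simple equivalences, and (W1) applies.

To prove the claim, take $\hbar$ and the lifts from Lemma \ref{lem:energy}, for $A=P$, $B=Q$ and $(H^r,J^r)$. Define the continuation map $f$, the reverse map $f'$, and the homotopies from both composites to the identity, by interpolating linearly between the Hamiltonians and perturbing slightly. All these data have $\kappa\le c\eps$ for an absolute constant $c$. By \eqref{eq:energy}, the resulting maps over $\Z$ have gain at least $-c\eps$.

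For small $\eps$, we can take the data defining the two differentials and $f$ to satisfy condition (ii). A curve with $g(u)\ne1$ then has energy greater than $\hbar$. Only such curves contribute to $d-\bar d$ and $f-\bar f$, so by \eqref{eq:energy} these maps have gain at least $\hbar-c\eps$. When $4c\eps<\hbar$, Lemma \ref{lem:algebra} applies with $c\eps$ in place of $\eps$.
\end{proof}

By (F2) and (W1), we obtain the following.

\begin{corollary}\label{cor:indep}
For an isomorphism $\alpha$ from $K$ to $L$, the torsion of $\mu^2(\alpha,\cdot):\uCF(P,K)\to\uCF(P,L)$ is independent of all Floer and perturbation data, when $[\alpha]$ is transported by continuation.
\end{corollary}

\subsection{Weinstein manifolds}

Now let $X$ be Weinstein, with Liouville flow $\varphi^t$. Its skeleton $S$ is compact, and every compact set is carried into any given neighborhood of $S$ by $\varphi^{-T}$ for large $T$. The skeleton is the union of the stable manifolds of the zeros of the Liouville field. These are isotropic, and so have dimension at most $n$ \cite[Chapter 11]{CE}. Thus Lemma \ref{lem:generic}(1) applies to $S$.

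\begin{thm}\label{thm:main}
Let $X$ be a Weinstein manifold with $c_1(X)=0$, and let $\alpha\in CF^0(K,L)$ be an isomorphism in $\F(X)$. For every brane $P$, the maps
\[
\mu^2(\alpha,\cdot):\uCF(P,K)\to\uCF(P,L),\qquad \mu^2(\cdot,\alpha):\uCF(L,P)\to\uCF(K,P)
\]
are simple homotopy equivalences.
\end{thm}

\begin{proof}
We treat $f=\mu^2(\alpha,\cdot)$. The proof for the other map is the same, with the two edges of the strip exchanged.

\emph{Step 1: the constants.} By Lemma \ref{lem:generic}(1), choose $H$ vanishing for $t\ge\frac12$ such that $I_H(S,S)$ is liftable. Choose a Liouville domain $W$ whose interior contains $S$ and the support of $H$, and a $t$-independent $J$ of contact type outside the interior of $W$. Take $\hbar$ and the lifts from Lemma \ref{lem:energy} with $A=B=S$, and with $\hbar$ so small that $S^\hbar$ lies in the interior of $W$. Set $\eps=\hbar/30$. None of these choices involves $P$, $K$ or $L$.

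\emph{Step 2: shrinking the Lagrangians.} The map $\varphi=\varphi^{-T}$ satisfies $\varphi^*\lambda=e^{-T}\lambda$. It sends a brane $Q$ to a brane $\varphi(Q)$ with primitive $e^{-T}f_Q\circ\varphi^{-1}$, the grading and Spin structure being carried along by the flow. Push forward all the data by $\varphi$, multiplying the Hamiltonian terms by $e^{-T}$. Then $u\mapsto\varphi\circ u$ identifies the oriented moduli spaces, and it preserves weights because $\varphi$ is isotopic to the identity. So $\alpha$ becomes an isomorphism from $\varphi(K)$ to $\varphi(L)$, and the matrix of $f$ is unchanged. Taking $T$ large, we may therefore assume that
\begin{equation}\label{eq:small}
P,K,L\subset S^\hbar,\qquad |f_K|\le\eps,\qquad |f_L|\le\eps .
\end{equation}

\emph{Step 3: the data.} By Corollary \ref{cor:indep}, we may now discard the pushed-forward data and choose new ones. We choose them for the pairs $(P,K)$ and $(P,L)$ separately from the pairs formed from $K$ and $L$, even if $P$ is one of these two branes.

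Consider the following model. On a strip with lower edge on $P$ and punctures on the upper edge, use the datum $(H_t\,dt,J)$. Take the strip-like ends at these punctures to be round half-discs in $\{t>\frac12\}$; for $\mu^2$, take the half-disc inside the notch. On discs with boundary only on $K$ and $L$, use $(0,J)$. All the model data have zero curvature. They are compatible with gluing, since gluing at an upper puncture only changes the region $t>\frac12$, where $H$ vanishes.

Choose regular data which are small perturbations of the model, supported in $W$. We only need the differentials, the products, and the homotopies of (F3) for $K$ and for $L$. These involve finitely many families of domains, each of which is compact once broken domains are added, and the curvature vanishes on the ends and necks. So a small enough perturbation has the following properties (compare \cite[Section 3]{BCS}).
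\begin{enumerate}
\item[(a)] For $Q,Q'\in\{K,L\}$, every generator of $CF^*(Q,Q')$ has $|\A|\le3\eps$. This follows from \eqref{eq:small}, since the Hamiltonians of these pairs are as $C^1$-small as we like.
\item[(b)] All the data have $\kappa\le\eps$.
\item[(c)] The data for $f$, and for the differentials of $\uCF(P,K)$ and $\uCF(P,L)$, satisfy condition (ii) of Lemma \ref{lem:energy}.
\end{enumerate}

\emph{Step 4: the estimates.} For the new data, choose a cocycle $\beta\in CF^0(L,K)$ and cochains $\gamma,\gamma'$ with
\[
\mu^2(\beta,\alpha)=e_K+\mu^1(\gamma),\qquad \mu^2(\alpha,\beta)=e_L+\mu^1(\gamma') .
\]
Each of $\alpha,\beta,\gamma,\gamma'$ is a combination of generators as in (a). By \eqref{eq:energy}, (a) and (b), a strip from $x$ to $y$ with $j$ upper punctures satisfies
\begin{equation}\label{eq:gain}
\A(y)-\A(x)\ge E(u)-(3j+1)\eps .
\end{equation}
Let $f'=\mu^2(\beta,\cdot)$ over $\Z$, and let $k_C,k_D$ be the homotopies over $\Z$ given by (F3). The maps $\bar f,f',k_C,k_D$ count strips with $j\le2$, so they have gain at least $-7\eps$.

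The two differentials and $f$ count strips with $j\le1$. By \eqref{eq:small} and (c), Lemma \ref{lem:energy} applies to them, so those with $g(u)\ne1$ have energy greater than $\hbar$. By \eqref{eq:gain}, the maps $f-\bar f$ and $d-\bar d$, for both differentials, have gain at least $\hbar-4\eps=26\eps>3\cdot7\eps$. Lemma \ref{lem:algebra}, with $7\eps$ in place of $\eps$, shows that $f$ is simple.
\end{proof}

\begin{remark}
The conclusion also holds when $P$ is a twisted complex of branes. The cone of $f$ then has a finite filtration whose quotients are shifts of the cones for single branes, and (W1) applies.
\end{remark}

\begin{remark}
We have taken Weinstein manifolds to be of finite type. In general, $P$, $K$ and $L$ lie in a connected Weinstein subdomain $X_0$, and the torsion in question is the image of the one computed in $Wh(\pi_1(X_0))$, so it still vanishes. Also, the Weinstein condition was used only to find $H$ in Step 1. The theorem therefore holds for every Liouville manifold with $c_1=0$ whose skeleton $S$ has $I_H(S,S)$ liftable for some compactly supported $H$.
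\end{remark}

\section{Applications}\label{sec:app}

In this section we pass from Floer complexes to cell complexes. For a brane $K$, let $C^*(K;R)$ be its based cellular cochain complex with coefficients in $R=\Z\pi_1(X)$, restricted from $X$. If $\rho:R\to\C$ is a ring homomorphism and $C^*(K;R)\otimes_\rho\C$ is acyclic, the torsion of this complex is the Reidemeister torsion $\Delta_\rho(K)\in\C^\times/\pm\rho(G)$.

\begin{corollary}\label{cor:R}
Let $K$ and $L$ be isomorphic branes in a Weinstein manifold $X$ with $c_1(X)=0$. Then $C^*(K;R)$ and $C^*(L;R)$ are simple homotopy equivalent. For every $\rho$, if one of $\Delta_\rho(K)$ and $\Delta_\rho(L)$ is defined, then both are, and they are equal.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main}, with $P=K$ and with $P=L$, gives simple homotopy equivalences
\[
\uCF(K,K)\xrightarrow{\ \mu^2(\alpha,\cdot)\ }\uCF(K,L)\xleftarrow{\ \mu^2(\cdot,\alpha)\ }\uCF(L,L).
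\]
By Proposition \ref{prop:cont}, we may compute the outer terms with any regular Floer data. By Floer's theorem \cite[Theorem 2]{Floer}, a $C^2$-small Morse function on $K$ with a Morse--Smale metric gives a datum whose chords are the critical points, and whose strips correspond to the gradient lines traced by their boundaries. For this datum, $\uCF(K,K)$ is the Morse complex with coefficients in $R$. This is the cochain complex of a handle decomposition of $K$, so it is simple homotopy equivalent to $C^*(K;R)$ \cite[Section 9]{Milnor}. The same holds for $L$, which proves the first statement.

A simple homotopy equivalence remains a homotopy equivalence after tensoring with $\C$ along $\rho$, and its cone has trivial Reidemeister torsion. When both complexes are acyclic, the torsion of the cone is the ratio of their torsions. This proves the second statement.
\end{proof}

No hypothesis on the maps $\pi_1(K)\to\pi_1(X)$ and $\pi_1(L)\to\pi_1(X)$ was needed. The geometric applications in \cite[Section 5]{Kim}, which we do not repeat, use Lefschetz fibrations only through the main theorem of that paper. Theorem \ref{thm:main} can be substituted for it there.

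\begin{thebibliography}{99}

\bibitem{AK} M.~Abouzaid and T.~Kragh, \emph{Simple homotopy equivalence of nearby Lagrangians}, Acta Math. \textbf{220} (2018), 207--237.

\bibitem{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem{BCS} P.~Biran, O.~Cornea and E.~Shelukhin, \emph{Lagrangian shadows and triangulated categories}, Ast\'erisque \textbf{426} (2021); arXiv:1806.06630.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{CP} S.~Courte and N.~Porcelli, \emph{On the parametrised Whitehead torsion of families of nearby Lagrangian submanifolds}, arXiv:2506.06110.

\bibitem{Ferry} S.~Ferry, \emph{The homeomorphism group of a compact Hilbert cube manifold is an ANR}, Ann. of Math. \textbf{106} (1977), 101--119.

\bibitem{Floer} A.~Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

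\bibitem{GP} E.~Giroux and J.~Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. \textbf{21} (2017), 963--997.

\bibitem{Kim} Y.~Kim, \emph{Simple homotopy theory for Fukaya categories}, arXiv:2509.05856.

\bibitem{KS} A.~Kislev and E.~Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. \textbf{25} (2021), 3257--3350.

\bibitem{Kragh} T.~Kragh, \emph{Homotopy equivalence of nearby Lagrangians and the Serre spectral sequence}, arXiv:1505.07359.

\bibitem{Milnor} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem{PB} S.~P\"oder Balkest\r{a}hl, \emph{Simple homotopy type of the Hamiltonian Floer complex}, arXiv:2110.10592.

\bibitem{Seidel} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Sullivan} M.~G.~Sullivan, \emph{$K$-theoretic invariants for Floer homology}, Geom. Funct. Anal. \textbf{12} (2002), 810--872.

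\bibitem{Turaev} V.~Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
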